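\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\zb}{\bar z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Non-isolated branch points in the Plateau problem for smooth
  elliptic integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a smooth, uniformly convex parametric integrand in high
codimension, and a conformal solution of its Plateau problem that is
constant on an open set.  Every nondegenerate continuum that does not
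separate the plane occurs, up to similarity, as the branch set of a
solution.  We also prove that, in every codimension, $C^1$ solutions
have isolated branch points if the ellipticity ratio of the integrand
is less than $3+2\sqrt2$.
\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{MSC 2020: 49Q05 (Primary);
35B60, 49Q10, 53A10 (Secondary)}}

This paper gives an example of a smooth, uniformly convex norm $F$ on
$\Lambda^2\R^n$, for large $n$, and a conformal map $X$ of the unit
disc $\D$ which minimizes $\int_\D F(X_1\wedge X_2)$ among all discs
spanning a real analytic Jordan curve, and which is constant on a
smaller disc.  Nothing of the kind can happen for the area.  There
$X_z$ is holomorphic, so its zeros, the branch points, are isolated.

In detail, Theorem \ref{main} shows that, for one integrand and one
boundary curve, the branch set of a minimizer can be a disc, a
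segment, or a copy of any other nondegenerate continuum that does not
separate the plane.  The minimizer can be given any prescribed finite
number of continuous derivatives.  Theorem \ref{pinched} goes in the
other direction: for integrands with ellipticity ratio below
$3+2\sqrt2$, in any codimension, the branch points of a $C^1$
minimizer are isolated and have integer order.

Hildebrandt and von der Mosel (\cite{hm1}, \cite{hm2}) proved the
existence of conformal minimizers for these integrals, called Cartan
functionals, and $C^{1,\sigma}$ regularity for a class of integrands
that includes those near the area.  Their results do not describe the
branch set.  As far as we know, it has been open whether the branch
points must be isolated, in higher codimension even for integrands
near the area.  Lytchak and Wenger (\cite{lw}) asked about the size of
the branch set for minimal discs in metric spaces, and Creutz and
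Romney (\cite{cr}) obtained large branch sets in spaces with a
singular metric.  Here the integrand is smooth and does not depend on
position.  The closest example we know with smooth data is the recent
one of Guerra and Tione (\cite{gt}), a Lipschitz but not $C^1$ map
$\R^2\to\R^6$ minimizing a strongly polyconvex integral; it concerns
graphs, which have no branch points.

Section \ref{setup} contains a criterion for a set of planes to be
calibrated, and a consequence of a non-uniqueness theorem of Pli\'s.
The surface is built in Section \ref{ex} and parametrized in Section
\ref{param}.  Section \ref{pos} treats pinched integrands, and Section
\ref{ques} lists what we could not decide.

\section{General Setup}\label{setup}

\subsection{Cartan functionals}

An {\em elliptic integrand} is a function $F(x,\xi)$ on
$\R^n\times\Lambda^2\R^n$ which is smooth for $\xi\ne0$, positively
homogeneous of degree one in $\xi$, comparable to $|\xi|$, and such
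that $F(x,\xi)-\lambda|\xi|$ is convex in $\xi$ for some $\lambda>0$.
Write $X_1,X_2$ for the partial derivatives of $X:\D\to\R^n$, and put
\[
  \cF(X)=\int_\D F(X,X_1\wedge X_2).
\]
A map $X\in W^{1,2}(\D,\R^n)$ {\em spans} a Jordan curve $\Gamma$ if
its trace is a continuous, weakly monotone parametrization of
$\Gamma$.  It is {\em conformal} if $|X_1|=|X_2|$ and $X_1\cdot
X_2=0$.  A {\em conformal minimizer} is a conformal map which
minimizes $\cF$ among all maps spanning $\Gamma$.  The {\em branch
set} of a conformal $C^1$ map is $\{dX=0\}$.

\subsection{Integrands with prescribed calibrated planes}

Let $B$ be a quadratic form on a Euclidean space.  Call a nonempty
compact set $S$ {\em $B$-positive} if
\begin{itemize}
\item[(a)] $B(x-y)>0$ for all distinct $x,y\in S$;
\item[(b)] near each $x\in S$, the set $S$ is contained in a smooth
  submanifold whose tangent space at $x$ is positive definite for $B$.
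\end{itemize}
The set $S$ itself need not be a manifold.  The next Lemma is a smooth
analogue of Fitzpatrick's representation of monotone sets by convex
functions (\cite{fi}), and its last step is a smoothing argument as in
\cite{gh}.

\begin{lem}\label{convex}
  If $S$ is $B$-positive, there is a smooth function $H$ with
  uniformly positive Hessian such that $H\ge B$ everywhere and $H=B$
  on $S$.
\end{lem}
\begin{proof}
  There is a smooth vector valued map $g$ with zero set $S$, such that
  $B$ is positive definite on $\ker dg(x)$ for $x\in S$, and
  $g(x)=(0,x)$ for large $|x|$.  As its components, take finitely many
  cut off defining functions for the submanifolds in (b); a compactly
  supported function vanishing on $S$ and positive on the rest of a
  large closed ball; and $(1-\chi(x))x$, where $\chi$ is supported in
  that ball and equals $1$ near $S$.

  For some integer $k$ and all $x,y$,
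  \begin{equation}\label{pair}
    B(x-y)+k|g(x)|^2+k|g(y)|^2\ge|x-y|^2/k.
  \end{equation}
  Otherwise there are $x_k\ne y_k$ violating (\ref{pair}), and then
  $|g(x_k)|+|g(y_k)|=o(|x_k-y_k|)$.  So the sequences are bounded, and
  along a subsequence they converge to points $x,y\in S$ with
  $B(x-y)\le0$.  By (a), $x=y$.  A limit $v$ of the unit vectors
  $(x_k-y_k)/|x_k-y_k|$ satisfies $dg(x)v=0$ and $B(v)\le0$, a
  contradiction.

  Put $G=B+k|g|^2$ and $c=1/(2k)$.  Define $H_0$ by requiring
  $H_0-c|x|^2$ to be the convex envelope of $G-c|x|^2$.  For a convex
  combination $x=\sum t_iy_i$,
  \begin{multline*}
    \sum t_i\big(G(y_i)-c|y_i|^2\big)-\big(B(x)-c|x|^2\big)\\
    =\frac12\sum t_it_j\big(B(y_i-y_j)-c|y_i-y_j|^2
      +k|g(y_i)|^2+k|g(y_j)|^2\big)\ge0.
  \end{multline*}
  Hence $B\le H_0\le G$.  For $x\in S$ and all $y$, (\ref{pair}) also
  gives
  \[
    G(y)-G(x)-dG(x)(y-x)=B(y-x)+k|g(y)|^2\ge2c|y-x|^2.
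  \]
  Since $D^2G$ is uniformly continuous, Taylor's formula with integral
  remainder shows that the left side is at least $c|y-x|^2$ for all
  $x$ in a neighborhood $O$ of $S$ and all $y$.  Thus $G-c|x|^2$ lies
  above its tangent planes at points of $O$, and $H_0=G$ is smooth on
  $O$.

  Let $H_\rho$ be the mollification of $H_0$ by an even nonnegative
  kernel of radius $\rho$.  Then $H_\rho\ge H_0$, $D^2H_\rho\ge2cI$,
  and $H_\rho\to H_0$ in $C^2$ on compact subsets of $O$.  If $\eta$
  is a cutoff function supported in $O$ and equal to $1$ on $S$, then
  $H=\eta H_0+(1-\eta)H_\rho$ works for small $\rho$.
\end{proof}

A $4$-form $\Omega$ on $\R^n$ with constant coefficients gives a
quadratic form $B_\Omega(\xi)=-\Omega(\xi\wedge\xi)$ on
$\Lambda^2\R^n$.  It vanishes on simple vectors, and for simple
$\xi,\xi'$,
\begin{equation}\label{polar}
  B_\Omega(\xi-\xi')=2\,\Omega(\xi\wedge\xi').
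\end{equation}
Using a quadratic null Lagrangian to fit an integrand to a given map
is an idea of \v{S}ver\'ak and Yan (\cite{sy}).

\begin{lem}\label{integrand}
  Let $\omega$ be a constant $2$-form, and let $\cG$ be a
  $B_\Omega$-positive set of simple $2$-vectors on which $\omega=1$.
  There is a norm $F$ on $\Lambda^2\R^n$ which is an elliptic
  integrand, such that $F=1$ on $\cG$ and $|\omega(\xi)|\le F(\xi)$
  for every simple $\xi$.
\end{lem}
\begin{proof}
  Put $B=M\omega^2+B_\Omega$ and $S=\cG\cup(-\cG)$.  For
  $\xi,\xi'\in\cG$ we have $B(\xi+\xi')=4M+B_\Omega(\xi+\xi')$, so $S$
  is $B$-positive for large $M$.  Also $B=M$ on $S$.  Take $H$ from
  Lemma \ref{convex} and replace it by its even part.  By strict
  convexity $H(0)<M$, so $\{H\le M\}$ is a symmetric convex body whose
  boundary is smooth and positively curved.  The norm $F$ with this
  unit ball is an elliptic integrand, and $F=1$ on $\cG$.  If $\xi$ is
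  simple and $F(\xi)=1$, then $M\omega(\xi)^2=B(\xi)\le H(\xi)=M$.
\end{proof}

\subsection{Switching off an odd monomial}

Let $\omega_0$ be the standard K\"ahler form of $\C^m$, for any $m$.
For a real linear map $L:\R^2\to\C^m$, put $J(L)=\omega_0(Le_1,Le_2)$,
so that $J(Dw)=|w_z|^2-|w_{\zb}|^2$.  Call a smooth map $w$ {\em
positive} at a point if, near that point, $Dw$ is a section of a
smooth real subbundle of the trivial bundle with fiber
$\operatorname{Hom}(\R^2,\C^m)$, and $J$ is positive definite on the
fibers of the subbundle.  This holds wherever $J(Dw)>0$, and wherever
$w$ is locally zero.  It is preserved by direct sums and by
orientation preserving changes of variable.

We need one result from the theory of the Cauchy problem.  It is
stated here after a linear change of coordinates; see also the
introduction of \cite{na}.

\begin{thm}[Pli\'s, \cite{pl}]\label{plis}
  There are an integer $p$ and $C^\infty$ functions $\psi$, $a_{jk}$
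  near $0\in\C$ such that
  \[
    \partial_{\zb}^p\psi=\sum_{j+k<p}a_{jk}\,
    \partial_z^j\partial_{\zb}^k\psi,\qquad
    0\in\supp\psi\subset\{\operatorname{Re}z\le0\}.
  \]
\end{thm}

\begin{lem}\label{off}
  For some $m$ there is a smooth map $w:\R^2\to\C^m$, positive at
  every point, with $w(t,\theta+\pi)=-w(t,\theta)$ and
  \[
    w=(e^{-7(2t+i\theta)},0,\ldots,0)\ \text{ for }t\le0,\qquad
    w=0\ \text{ for }t\ge1.
  \]
\end{lem}
\begin{proof}
  Let $v$ have the components
  $v_{jk}=\partial_z^j\partial_{\zb}^k\psi$, $j+k<p$.  If $j+k=p-1$
  and $j\ge1$, then $\partial_{\zb}v_{jk}=\partial_zv_{j-1,k+1}$.  In
  all other cases $\partial_{\zb}v_{jk}$ is a combination of the
  components of $v$.  So $v_{\zb}=Nv_z+Rv$, with $N$ constant and
  nilpotent and $R$ smooth.  Since $v=(zv)_z-zv_z$, the map $W=(v,zv)$
  satisfies
  \[
    W_{\zb}=QW_z,\qquad
    Q=\left[\begin{array}{cc}N-zR&R\\z(N-zR)&zR\end{array}\right].
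  \]
  The matrix $Q(0)$ is nilpotent.  After a constant complex linear
  change of the target we have $\|Q\|\le\frac12$ near $0$, so $W$ is
  positive there.

  In the coordinates $t=\operatorname{Re}z-(\operatorname{Im}z)^2$,
  $\theta=\operatorname{Im}z$, the support of $W$ lies in
  $\{t\le-\theta^2\}$, and $DW\ne0$ at points arbitrarily near $0$.
  For a small $\delta>0$, multiply $W$ by a function of $t$ which is
  $0$ for $t\le-2\delta$ and $1$ for $t\ge-\delta$, and extend by
  zero.  After an affine change of $t$ we obtain a smooth map $W_0$,
  supported in $[\frac14,\frac34]\times[-1,1]$ and positive on
  $\{t>\frac12\}$, with $J(DW_0)>0$ at some point of a line
  $t=t_*\in(\frac12,\frac34]$.  Choose finitely many
  $\theta$-translates $W_1,\ldots,W_\nu$ of
  $\sum_{l\in\Z}(-1)^lW_0(t,\theta+l\pi)$ such that $\sum J(DW_i)>0$
  on that whole line.

  Let $\rho(t)$ be smooth, with $\rho=e^{-14t}$ for $t\le0$, $\rho'<0$
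  for $t<t_*$, and $\rho=0$ for $t\ge t_*$.  Put
  \[
    w=(\rho(t)e^{-7i\theta},\kappa W_1,\ldots,\kappa W_\nu).
  \]
  The Jacobian of the first component is $-7\rho\rho'$.  So $J(Dw)>0$
  for $t\le\frac12$ if $\kappa>0$ is small.  For $\frac12<t\le t_*$,
  all the terms of $J(Dw)$ are nonnegative and one is positive.  For
  $t>t_*$, $w$ is a direct sum of positive maps.
\end{proof}

By periodicity and compactness, the subbundles for $w$ on $\{0\le
t\le1\}$ can be chosen so that $J(L)\ge c|L|^2$ on all of their
fibers, with one constant $c>0$.

\section{The Example}\label{ex}

The surface has two groups of components.  Each is a monomial curve on
a long annulus, and is cut off where the other group is much larger.
This alternation is the technique of Rosay (\cite{ro}) and of Coffman
and Pan (\cite{cp}).  Here the two groups are holomorphic for
different conformal structures, which lets the one that winds twice as
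often overtake the other.

Throughout, $T$ is a large parameter.  The positive constants $c,C$,
which may change from line to line, do not depend on $T$.

\begin{example}\label{surface}
  Fix a smooth convex function $h_0$ with $h_0(s)=0$ for $s\le-1$ and
  $h_0(s)=s$ for $s\ge1$.  Fix a smooth $\chi$ with $\chi=0$ for
  $s\le1$ and $\chi=1$ for $s\ge2$.  Put
  \[
    h(s)=s+h_0(s-T),\qquad \zeta=e^{-h(s)-i\phi},\qquad
    U=\C\times\C^m.
  \]
  With $w$ from Lemma \ref{off}, define a smooth map
  $y=(y^1,y^2):\R^2\to U$ by
  \begin{align*}
    y^1(s,\phi)&=\chi(s)\chi(2T-s)\zeta^6,\\
    y^2(s,\phi)&=\begin{cases}
      \chi(s)(\zeta^7,0,\ldots,0),&s\le2T-2,\\
      e^{-7h(2T-2)}w(s-2T+2,\phi),&s\ge2T-2.
    \end{cases}
  \end{align*}
  Then $y$ is supported in $\{1\le s\le2T-1\}$, it equals
  $(\zeta^6,\zeta^7,0)$ for $2\le s\le2T-2$, and $|Dy|+|D^2y|\le
  Ce^{-6h(s)}$.  Under $\phi\mapsto\phi+\pi$, $y^1$ is even and $y^2$
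  is odd.  For $s\ge2$ we have $J(Dy^2)\ge c|Dy^2|^2$.

  Let $\mu=e^{-9T}$ and $y_j(t,\theta)=\mu^jy(t-jT,2^j\theta)$ for
  $j\ge0$.  The surface is the map
  \[
    Y:[T,\infty)\times(\R/2\pi\Z)\to U\times U,\qquad
    Y=\Big(\sum_{j\text{ even}}y_j,\ \sum_{j\text{ odd}}y_j\Big).
  \]
  Its boundary is the real analytic Jordan curve
  \[
    \Gamma=\{(\zeta^6,\zeta^7,0,\ldots,0):|\zeta|=e^{-h(T)}\}.
  \]

  To describe $Y$ locally, put
  \[
    \tilde y(s,\phi)=\mu\,y(s-T,2\phi)+\mu^{-1}y(s+T,\phi/2),
    \qquad Z^0=(y,\tilde y),\quad Z^1=(\tilde y,y).
  \]
  These maps have period $4\pi$ in $\phi$.  In the coordinates
  $s=t-jT\in[0,2T]$ and $\phi=2^j\theta$, we have $Y=\mu^jZ^\sigma$,
  where $\sigma\in\{0,1\}$ is the parity of $j$.  Moreover
  \begin{equation}\label{overlap}
    Z^\sigma(s,\phi)=\mu Z^{1-\sigma}(s-T,2\phi)
    \qquad(T\le s\le2T).
  \end{equation}
  Put $a=e^{6h(s)}Dy$ and $b=e^{6h(s)}D\tilde y$, and for real $r$ let
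  \[
    \Sigma_r=\{(s,\phi)\in\R^2:|s-T|\le T/2+r\}.
  \]
  The copies of $\Sigma_0$, for $j=0,1,2,\ldots$, cover the domain of
  $Y$.  If $T$ is large compared with $r$, then on $\Sigma_r$, with
  constants independent of $r$,
  \begin{equation}\label{size}
    J(a)\ge c,\qquad |a|+|Da|\le C,\qquad
    |b|+|Db|\le Ce^{6|s-T|-3T}.
  \end{equation}
  The last bound follows from $h(s)=\max(s,2s-T)+O(1)$.  In particular
  $Y$ is an immersion.

  Call a linear map $\R^2\to U$ {\em complex} if it is an orientation
  preserving isomorphism onto a complex line.  On $\Sigma_r$, the map
  $a$ is complex, with image spanned by $(6,7\zeta,0)$.  The map $b$
  is complex if $|s-T|\ge2$, and $|b|\le Ce^{-3T}$ otherwise.
\end{example}

Let $\omega_1,\omega_2$ be the K\"ahler forms of the two factors of
$U\times U$, and put
\[
  \omega=\omega_1+\omega_2,\qquad
  \Omega=\tfrac12\omega_1^2+\tfrac12\omega_2^2
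  +e^{-5T}\omega_1\wedge\omega_2.
\]
Both forms are invariant under exchange of the factors.  For linear
maps $a,b:\R^2\to U$, write $[a,b]=(ae_1,be_1)\wedge(ae_2,be_2)$.  On
$\Sigma_r$ we have $\omega([a,b])=J(a)+J(b)\ge c-Ce^{-6T}>0$.  Let
$\xi^0$ and $\xi^1$ be the positive multiples of $[a,b]$ and $[b,a]$
on which $\omega=1$.  The compact set
\[
  \cG=\xi^0(\Sigma_0)\cup\xi^1(\Sigma_0)
\]
contains a positive multiple of every tangent $2$-vector $Y_t\wedge
Y_\theta$.

\begin{lem}\label{planes}
  For all large $T$, the set $\cG$ is $B_\Omega$-positive.
\end{lem}
\begin{proof}
  We begin with some algebra.  Let
  $P(a,a')=\frac12\omega_0^2(ae_1,ae_2,a'e_1,a'e_2)$, which is
  symmetric in $a,a'$.  Expanding the wedge products gives
  \begin{align}
    \Omega([a,b]\wedge[a',b'])&=P(a,a')+P(b,b')+e^{-5T}R,
      \label{expand}\\
    R&=J(a)J(b')+J(b)J(a')+O(|a||b||a'||b'|).\label{mixed}
  \end{align}
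  The $4$-vector $[a,b]\wedge[a',b']$ is unchanged if $(a',b')$ is
  replaced by $(a'-a,b'-b)$, so this replacement can be made in each
  term of (\ref{expand}).  In particular,
  \begin{equation}\label{small}
    |P(b,b')|\le C\min(|b|,|b'|)^2\,|b'-b|^2.
  \end{equation}
  If $a,a'$ are complex, with images spanned by unit vectors
  $\tau,\tau'$, then
  \begin{equation}\label{lines}
    P(a,a')=J(a)J(a')\big(1-|\langle\tau,\tau'\rangle|^2\big)\ge0.
  \end{equation}
  Below, $a,b,\zeta$ denote values at a point $q$, and primes denote
  values at $q'$.

  {\em Step 1: different indices.}  Let $q,q'\in\Sigma_0$.  Each of
  $b,b'$ is complex or $O(e^{-3T})$, so $P(a,b')$ and $P(b,a')$ are at
  least $-Ce^{-6T}$.  By (\ref{size}), (\ref{expand}) and
  (\ref{mixed}),
  \[
    \Omega([a,b]\wedge[b',a'])\ge e^{-5T}(c-C|b'|)-Ce^{-6T}.
  \]
  On $\Sigma_{-r}$ we have $|b'|\le Ce^{-6r}$.  So we can fix $r\ge1$,
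  independent of $T$, such that for large $T$,
  \begin{equation}\label{apart}
    \Omega(\xi^0(q)\wedge\xi^1(q'))>0
    \qquad(q\in\Sigma_0,\ q'\in\Sigma_{-r}).
  \end{equation}
  By (\ref{overlap}), the remaining points can be written with the
  other index:
  \begin{equation}\label{cover}
    \cG\subset\xi^0(\Sigma_r)\cup\xi^1(\Sigma_{-r}).
  \end{equation}
  From now on, constants may depend on $r$.

  {\em Step 2: the same index.}  Let $q,q'\in\Sigma_r$.  Let $q''$ be
  a point of $q+(0,2\pi\Z)$ nearest to $q'$, and put
  $d=\min(1,|q'-q''|)$.  Write $b=b^++b^-$, where $b^+$ is periodic
  and $b^-$ is antiperiodic under $\phi\mapsto\phi+2\pi$.  Thus $b^-$
  is a positive multiple of the derivative of $(0,y^2)(s+T,\phi/2)$.
  The difference $\beta=b(q'')-b(q)$ is either $0$ or $-2b^-(q)$.  By
  (\ref{size}), (\ref{small}) and (\ref{lines}),
  \begin{equation}\label{hyp}
    \begin{gathered}
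    |a'-a|+|b'-b-\beta|\le Cd,\qquad J(\beta)\ge c|\beta|^2,\\
    P(b,b')\ge-Ce^{-6T}|b'-b|^2.
    \end{gathered}
  \end{equation}
  On $\Sigma_r$ we have $ce^{-2T}\le|\zeta|\le1$ and $dh/ds\ge1$, so
  (\ref{lines}) gives
  \[
    P(a,a')\ge c|\zeta-\zeta'|^2\ge ce^{-4T}d^2.
  \]
  Applying (\ref{mixed}) to the differences,
  \[
    R=J(a)J(b'-b)+J(b)J(a'-a)+O(|a'-a||b'-b|)\ge c|\beta|^2-Cd^2.
  \]
  Adding the three terms of (\ref{expand}), we get for large $T$
  \begin{align}
    \Omega([a,b]\wedge[a',b'])
    &\ge(ce^{-4T}-Ce^{-5T})\,d^2+(ce^{-5T}-Ce^{-6T})\,|\beta|^2
      \nonumber\\
    &\ge ce^{-5T}(d^2+|\beta|^2).\label{key}
  \end{align}
  This derivation used no property of $b'$ and $\beta$ other than
  (\ref{hyp}).  If $d=0$ and $\beta=0$, then $\xi^0(q)=\xi^0(q')$.  So
  condition (a) follows from (\ref{polar}), (\ref{apart}),
  (\ref{cover}), (\ref{key}), and the symmetry between the factors.

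  {\em Step 3: condition} (b).  By symmetry, consider $\xi=\xi^0(q)$
  with $q\in\Sigma_0$.  By (\ref{apart}), $\xi$ is not in the compact
  set $\xi^1(\Sigma_{-r})$.  So the points of $\cG$ near $\xi$ have
  the form $\xi^0(q')$ with $q'\in\Sigma_r$, and by (\ref{key}) both
  $d$ and $\beta$ are small.  Hence, modulo $(0,4\pi)$, the point $q'$
  is near $q$ or near $q+(0,2\pi)$, and the second case can occur only
  if $b^-(q)=0$.

  Suppose that $b^-(q)\ne0$, or that $b^-$ vanishes identically near
  $q$.  Then, near $\xi$, the set $\cG$ lies in the image under
  $\xi^0$ of a small neighborhood of $q$.  There (\ref{key}) gives
  $B_\Omega(\xi^0(q')-\xi)\ge ce^{-5T}|q'-q|^2$.  So $\xi^0$ is an
  immersion at $q$, and its tangent plane is positive definite.

  In the remaining case $b^-(q)=0$ and $T-2\le s\le T-1$, so $|b|\le
  Ce^{-3T}$.  By Lemma \ref{off}, near $q$ the map $b^-$ is a section
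  of a smooth bundle $\mathcal E$ on which $J(\beta)\ge c|\beta|^2$.
  For $q'$ near $q$ and small $\beta\in\mathcal E_{q'}$, let
  $\Theta(q',\beta)$ be the multiple of $[a(q'),b^+(q')+\beta]$ on
  which $\omega=1$.  The image of $\Theta$ contains both sheets of
  $\cG$ near $\xi$, given by $\beta=\pm b^-(q')$.  The conditions
  (\ref{hyp}) hold with $b'=b^+(q')+\beta$, the last one by
  (\ref{small}).  So (\ref{key}) gives
  \[
    B_\Omega(\Theta(q',\beta)-\xi)\ge ce^{-5T}(|q'-q|^2+|\beta|^2).
  \]
  Thus $\Theta$ is an immersion at $(q,0)$, and its tangent space is
  positive definite.
\end{proof}

\section{A Plateau problem}\label{param}

The surface of Example \ref{surface} tends to the origin, but its
conformal type is that of an annulus of finite modulus.  A conformal
parametrization therefore leaves a hole, which we fill with a
constant.  Changing the shape of the hole by a conformal map is an
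idea of Creutz and Romney (\cite{cr}).

\begin{thm}\label{main}
  There is an integer $n_0$ with the following property.  For any
  $n\ge n_0$ and $k\ge1$, there are a norm $F$ on $\Lambda^2\R^n$
  which is an elliptic integrand, and a real analytic Jordan curve
  $\Gamma\subset\R^n$, such that for every continuum $E\subset\C$ with
  more than one point and connected complement, there are a similar
  copy $E'\subset\D$ of $E$ and a map $X\in C^k(\overline\D,\R^n)$
  satisfying:
  \begin{itemize}
  \item $X$ is a conformal minimizer of $\cF$ spanning $\Gamma$;
  \item $X$ is a $C^\infty$ immersion on $\overline\D\setminus E'$;
  \item $X=0$ and $dX=0$ on $E'$.
  \end{itemize}
  In particular, the branch set of $X$ is exactly $E'$.
\end{thm}
\begin{proof}
  Let $n_0=4(m+1)$.  Regard $U\times U$ as a subspace of $\R^n$, and
  pull back $\omega$ and $\Omega$ by the orthogonal projection.  For
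  large $T$, Lemmas \ref{planes} and \ref{integrand} give the norm
  $F$.  In this proof, constants with a subscript $T$ may depend on
  $T$, $k$ and $E$.

  The coordinate $\tau=\int_T^t2^{-t'/T}\,dt'$ has bounded range.  On
  the $j$th copy of $\Sigma_0$, $d\tau$ is comparable to $2^{-j}ds$,
  and $d\theta=2^{-j}d\phi$.  By (\ref{size}), the metric induced by
  $Y$ is therefore $K$-quasiconformal to $d\tau^2+d\theta^2$, with $K$
  independent of $T$.  So there are $r_0>0$ and an orientation
  preserving diffeomorphism
  \[
    \Phi:[T,\infty)\times(\R/2\pi\Z)\to A=\{r_0<|z|\le1\}
  \]
  which is conformal for the induced metric.  In the coordinates
  $(\tau,\theta)$, it is a $K$-quasiconformal map between round
  annuli.  It extends by reflection across both boundary circles, so
  $\Phi^{-1}$ is H\"older continuous with exponent $1/K$ up to the
  boundary (\cite{aim}, Chapter 3).  Put $X^0=Y\circ\Phi^{-1}$.

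  Let $z=\Phi(q)$, with $q$ in the $j$th copy of $\Sigma_0$ and
  $j\ge1$.  The H\"older estimate gives
  \begin{equation}\label{depth}
    |z|-r_0\ge c_T2^{-jK}.
  \end{equation}
  In the coordinates $(s,\phi)$, the conformal structure is periodic
  and independent of $j$.  So there is an isothermal chart $\kappa$
  from a neighborhood of $q$ onto $\D$, with $\kappa(q)=0$, such that
  the derivatives of $\kappa^{\pm1}$ have bounds independent of $q$
  and $j$.  The function $f=\Phi\circ\kappa^{-1}$ is holomorphic and
  injective.  By the H\"older estimate, $f(\frac12\D)$ has diameter at
  least $c_T2^{-jK}$.  By Koebe's theorems, $f(\D)$ contains a disc of
  radius $c_T2^{-jK}$ about $z$.  Applying Cauchy's estimates to
  $f^{-1}$ and using $Y=\mu^jZ^\sigma$, we get
  \[
    |D^iX^0(z)|\le C_T\,\mu^j2^{ijK}\qquad(0\le i\le k).
  \]
  Put $l=3k+3$, and take $T$ so large that $\mu=e^{-9T}\le2^{-lK}$.
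  By (\ref{depth}),
  \begin{equation}\label{flat}
    |D^iX^0(z)|\le C_T(|z|-r_0)^{l-i}\qquad(z\in A,\ 0\le i\le k).
  \end{equation}

  Translate $E$ so that $0\in E$.  As $\lambda$ increases from $0$
  until $\lambda E$ touches $\partial\D$, the modulus of the ring
  domain $\D\setminus\lambda E$ varies continuously from $\infty$ to
  $0$.  So for some $E'=\lambda E$ there is a conformal map
  $\Psi:\overline\D\setminus E'\to A$ preserving the unit circle.
  Define $X=X^0\circ\Psi$ off $E'$, and $X=0$ on $E'$.  Let $\delta$
  be the distance to $E'$.  The function $\log(|\Psi|/r_0)$ is a
  multiple of the harmonic measure of $\partial\D$, so Beurling's
  estimate gives $|\Psi|-r_0\le C_T\delta^{1/2}$.  Cauchy's estimates
  give $|D^i\Psi|\le C_T\delta^{-i}$ near $E'$.  With (\ref{flat}),
  \[
    |D^iX|\le C_T\,\delta^{(l-3i)/2}\le C_T\,\delta^{3/2}
    \qquad(0\le i\le k).
  \]
  Hence $X\in C^k(\overline\D)$, and the last two claims hold.

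  The map $X$ is conformal and spans $\Gamma$.  At every point,
  $X_1\wedge X_2$ is a nonnegative multiple of an element of $\cG$, so
  $\cF(X)=\int_\D X^*\omega$.  Write $\omega=d\alpha$ with $\alpha$
  linear, and let $\tilde X$ be any map spanning $\Gamma$.  Stokes'
  formula holds for $W^{1,2}$ maps whose trace is continuous and of
  bounded variation, so Lemma \ref{integrand} gives
  \[
    \cF(\tilde X)\ge\Big|\int_\D\tilde X^*\omega\Big|
    =\Big|\int_\Gamma\alpha\Big|=\cF(X).\qedhere
  \]
\end{proof}

\section{Pinched integrands}\label{pos}

Now let $n\ge3$ be arbitrary, and let $F$ depend on position as well.

\begin{thm}\label{pinched}
  Let $F$ be an elliptic integrand such that
  \[
    \lambda|\eta|^2\le D_\xi^2F(x,\xi)[\eta,\eta]\le\Lambda|\eta|^2
  \]
  for all $x$, all simple unit $\xi$ and all $\eta\perp\xi$, where
  $0<\lambda\le\Lambda<(3+2\sqrt2)\lambda$.  Let $X\in C^1(\D,\R^n)$
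  be a conformal minimizer.  Then:
  \begin{itemize}
  \item the branch points of $X$ in $\D$ are isolated;
  \item near a branch point $z_0$, $X_z=(z-z_0)^\nu g(z)$, where
    $\nu\ge1$ is an integer, $g$ is H\"older continuous, and
    $g(z_0)\ne0$.
  \end{itemize}
\end{thm}
\begin{proof}
  Let $O=\{dX\ne0\}$.  We work in a disc $D'\Subset\D$ that meets $O$,
  and constants may depend on $X$ and $D'$.

  Near a point of $O$, the surface is the graph of a $C^1$ map $u$
  over its tangent plane $e_1\wedge e_2$.  The map $u$ is a weak
  solution of the Euler--Lagrange system for the integrand
  \[
    F\big(x,\,e_1\wedge e_2+L(p)+p_1\wedge p_2\big),\qquad
    L(p)=p_1\wedge e_2+e_1\wedge p_2,
  \]
  where $x$ is the point of the graph and $p=Du$.  The map $L$ is an
  isometry into $(e_1\wedge e_2)^\perp$.  The system is strongly
  elliptic for small $p$, so $u$ is smooth (\cite{mo}, Chapter 6).
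  Being conformal, $X$ is smooth on $O$.

  At the point of tangency, the term $p_1\wedge p_2$ contributes
  $D_\xi F[N\wedge u_{12}+u_{21}\wedge N]=0$ to the equation tested
  against a unit normal vector $N$.  So that equation reads
  \[
    \sum_{i=1}^2D_\xi^2F\big[L(\partial_iDu),L(N\otimes e_i)\big]=O(1).
  \]
  Write $\mathbf H=u_{11}+u_{22}$ and $|\mathbf A|^2=\sum|u_{ij}|^2$.
  On the range of $L$, the form $D_\xi^2F$ differs from
  $\frac12(\Lambda+\lambda)I$ by at most $\frac12(\Lambda-\lambda)$ in
  operator norm.  Therefore
  \[
    |\mathbf H|\le\sqrt2\,\frac{\Lambda-\lambda}{\Lambda+\lambda}\,
    |\mathbf A|+C.
  \]
  By hypothesis the coefficient of $|\mathbf A|$ is less than $1$.  So
  the Gauss curvature $\mathbf K=\frac12(|\mathbf H|^2-|\mathbf A|^2)$
  satisfies $-\mathbf K\ge c|\mathbf A|^2-C$.

  Put $\varphi=\log|X_1|$.  Represent the oriented tangent plane by
  the skew matrix $\Xi=e_1e_2^t-e_2e_1^t$, where $e_i=e^{-\varphi}X_i$.
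  Differentiating, and using the Gauss equation, we have on $O$
  \[
    |\nabla\Xi|^2=2|\mathbf A|^2e^{2\varphi},\qquad
    \tr(\Xi\,[\Xi_1,\Xi_2])=2\mathbf Ke^{2\varphi}=-2\Delta\varphi.
  \]
  Since $e^\varphi$ is bounded on $D'$, it follows that on $O\cap D'$
  \begin{equation}\label{curv}
    c|\nabla\Xi|^2-C\le\Delta\varphi
    =-\tfrac12\tr(\Xi\,[\Xi_1,\Xi_2]).
  \end{equation}
  The function $\varphi+C|z|^2$ is continuous with values in
  $[-\infty,\infty)$.  It is subharmonic on $O\cap D'$ and equals
  $-\infty$ on the rest of $D'$, so it is subharmonic on $D'$.  Thus
  the branch set is polar.  The Riesz measure is locally finite, so by
  (\ref{curv}) the function $|\nabla\Xi|^2$, extended by zero, is
  locally integrable on $D'$.  Since $\Xi$ is bounded and the branch
  set has zero capacity, $\Xi\in W^{1,2}_{loc}(D')$.

  For concentric discs $B_r\subset B_{2r}$ in a compact subset of
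  $D'$, put $I(r)=\int_{B_r}|\nabla\Xi|^2$.  Let $\eta$ be a cutoff
  function supported in $B_{2r}$, equal to $1$ on $B_r$, with
  $|\nabla\eta|\le2/r$.  Let $\bar\Xi$ be the mean of $\Xi$ over
  $B_{2r}\setminus B_r$.  The entries of $[\Xi_1,\Xi_2]$ are sums of
  Jacobians of entries of $\Xi$.  Integration by parts and
  Poincar\'e's inequality on the annulus give
  \[
    \Big|\int\eta\tr(\bar\Xi\,[\Xi_1,\Xi_2])\Big|\le C(I(2r)-I(r)).
  \]
  Wente's inequality (\cite{he}, Section 3.1) says that
  $|\int\psi_0\,d\psi_1\wedge d\psi_2|\le
  C\prod_i\|\nabla\psi_i\|_{L^2}$ for $W^{1,2}$ functions on a disc,
  if $\psi_0$ is bounded and has zero trace.  It gives
  \[
    \Big|\int\tr(\eta(\Xi-\bar\Xi)[\Xi_1,\Xi_2])\Big|\le CI(2r)^{3/2}.
  \]
  Multiply (\ref{curv}) by $\eta$ and integrate.  For small $r$,
  uniformly in the center, we obtain $I(r)\le\vartheta I(2r)+Cr^2$
  with $\vartheta<1$.  Iteration yields $I(r)\le Cr^{2\gamma}$ for
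  some $\gamma>0$.  By Morrey's lemma, $\Xi$ has a H\"older continuous
  extension across the branch set.

  Let $z_0\in D'$ be a branch point, let $e_1,e_2$ be an oriented
  orthonormal basis of the plane $\Xi(z_0)$, and put $f=X\cdot
  e_1+iX\cdot e_2$.  Near $z_0$, conformality gives $X_z=f_z\,G(\Xi)$,
  where $G$ is a smooth nonvanishing function of the plane.  Since
  $\Delta X=e^{2\varphi}\mathbf H$, the quotient
  $\psi=f_{z\zb}/f_z$ satisfies $|\psi|\le C|\nabla\Xi|$ on $O$.  So
  $\int_{B_r}|\psi|\le Cr^{1+\gamma}$, and the Cauchy transform $S$ of
  $\psi$, taken over a small disc about $z_0$, is H\"older continuous.
  The continuous function $e^{-S}f_z$ is holomorphic where it is not
  zero, so it is holomorphic by Rad\'o's theorem.  Its zero set is
  polar, so it is not identically zero.  Both claims follow.
\end{proof}

For integrands near the area, the $C^1$ hypothesis is automatic.

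\begin{cor}
  Let $F=k|\xi|+F^*(\xi)$, where $F^*$ is an elliptic integrand
  independent of $x$.  If $k$ is sufficiently large, then every
  conformal minimizer spanning a rectifiable Jordan curve in $\R^n$
  has only isolated branch points in $\D$.
\end{cor}
\begin{proof}
  Hildebrandt and von der Mosel proved that for large $k$ such an $F$
  has a perfect dominance function (\cite{hm2}), and that every
  conformal minimizer is then in $C^{1,\sigma}(\D)$ for some
  $\sigma>0$ (\cite{hm1}).  We can take $\Lambda/\lambda\to1$ as
  $k\to\infty$, so Theorem \ref{pinched} applies.
\end{proof}

\section{Remarks and Questions}\label{ques}

\begin{rem}
  The dimension $n_0=4(m+1)$ comes from Lemma \ref{off}, and no
  attempt was made to keep it small.  We do not know whether Theorem
  \ref{main} holds in $\R^4$.
\end{rem}

\begin{rem}
  By Theorem \ref{pinched}, the norm in Theorem \ref{main} has
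  ellipticity ratio at least $3+2\sqrt2$.  What is the smallest ratio
  that allows non-isolated branch points?
\end{rem}

\begin{rem}
  Theorem \ref{main} gives infinitely many conformal minimizers with
  one boundary curve and one image.  We have not shown that {\em
  every} minimizer spanning this curve has non-isolated branch points.
  Also, $F$ depends on $k$, and we do not have an example with $X\in
  C^\infty(\overline\D)$.
\end{rem}

\begin{rem}
  The norm $F$ is not claimed to be the Busemann or Holmes--Thompson
  area of a norm on $\R^n$.  Our construction therefore leaves open
  whether minimal discs in smooth Finsler manifolds can have large
  branch sets.
\end{rem}

\end{document}
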